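\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BT}{\mathbb T}
\newcommand{\BU}{\mathbb U}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sL}{\mathsf L}
\newcommand{\bx}{\mathbf x}
\newcommand{\obF}{\overline{\mathbb F}_q}
\newcommand{\cool}{\overline{\mathbb Q}_\ell}
\newcommand{\hchi}{\widehat\chi}
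\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Chow}{CH}

\begin{document}

\title{The motive of pro-unipotent Deligne--Lusztig schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the motive, with only $p$ inverted, of the closed Drinfeld stratum of a deep level Deligne--Lusztig variety, for every unramified elliptic torus and every residue characteristic $p$. The computation also covers analogous varieties for arbitrary unramified tori. Each torus weight space is an irreducible representation tensored with square roots of the Lefschetz motive. This yields the Chow groups and the integral Tate conjecture. We determine exactly the pairs of a torus and a Borel subgroup for which this description holds, and we show that the motive of every affine variety occurs for one of the remaining pairs.
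\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a non-archimedean local field whose residue field $\BF_q$ has characteristic $p$, and let $F$ be the Frobenius of the completed maximal unramified extension $\breve k/k$. Consider a connected reductive $k$-group $G$, a maximal $k$-torus $T$ split by $\breve k$, and an $F$-fixed point $\bx$ in the apartment of $T$. Write $\Phi$ for the root system and $N$ for the order of $F$ on $\Phi$. For an integer $r\ge1$ we have the perfect unipotent group $\BG_r^+=G(\breve k)_{\bx,0+}/G(\breve k)_{\bx,r}$ and its subgroup $\BT_r^+$ coming from $T$. A Borel subgroup $TU$ over $\breve k$, with positive roots $\Phi^+$ and opposite $T\overline U$, gives the variety
\begin{equation}\label{eq:Y}
Y_r=\{g\in\BG_r^+ : g^{-1}F(g)\in\overline\BU{}_r^+\cap F\BU_r^+\},
\end{equation}
on which $(\BG_r^+)^F\times(\BT_r^+)^F$ acts. The closed Drinfeld stratum of the deep level Deligne--Lusztig variety of $(T,U)$ consists of finitely many copies of $Y_r$.

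For $\mathrm{GL}_n$ and its inner forms, the cohomology of these varieties was studied in \cite{BW,Bo12,Ch,CI}. Ivanov and Nie \cite[Theorem 1.1]{IN24} treated Coxeter pairs $(T,U)$ in general groups. They showed that the weight spaces of $(\BT_r^+)^F$ are irreducible and pairwise distinct and that, under a condition on $p$, each lies in one degree, where $F^N$ acts by the scalar that makes $Y_r$ maximal. They conjectured the same for minimal elliptic pairs. In \cite[Theorem 1.6]{IN25} they obtained the concentration, and the scalar up to sign, for all elliptic $T$ if $p$ is not a torsion prime, and the irreducibility for convex $U$. For arbitrary $p$, Liu, Nie and Yu \cite{LNY1,LNY2} proved an inner product formula for the full Deligne--Lusztig variety of a convex Borel subgroup, and Takaya \cite{Tak} computed the cohomology of the analogous varieties for Heisenberg groups.

These results concern \'etale cohomology. Our first aim is to determine the motive of $Y_r$, and with it the algebraic cycles. Our second aim is to find the exact set of pairs $(T,U)$ for which the theorem of Ivanov and Nie has an analogue.

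\smallskip

We work with a larger class of varieties. A \emph{word} is a finite sequence $\Delta=(\alpha_1,\dots,\alpha_l)$ of roots. We continue it in both directions by $\alpha_{j+l}=F\alpha_j$, and call it \emph{alternating} if, for every $\beta\in\Phi$, the terms equal to $\pm\beta$ form the infinite sequence $\dots,\beta,-\beta,\beta,-\beta,\dots$. With $H_\alpha\subseteq\BG_r^+$ the root subgroup of $\alpha$, put
\begin{equation}\label{eq:Yword}
Y_r=\Big\{(g,u)\in\BG_r^+\times\prod_{j=1}^lH_{\alpha_j} : g^{-1}F(g)=u_1\cdots u_l\Big\}.
\end{equation}
This variety is defined over $\BF_{q^N}$, and $(h,t)\in(\BG_r^+)^F\times(\BT_r^+)^F$ acts by $(g,u)\mapsto(hgt,t^{-1}ut)$. If $T$ is elliptic, then \eqref{eq:Y} comes from an alternating word, whatever $U$ is. Moreover every $T$, even a split one, admits alternating words (Lemma \ref{lm:words}).

Let $\Lambda$ be the ring of all algebraic integers with $p$ inverted. We write $M^c(X)$ for the motive with compact support of $X$ over $\BF_{q^N}$ with coefficients in $\Lambda$, and $\sL=\Lambda(1)[2]$. For even $N$ let $E_\pm$ be an elliptic curve over $\BF_{q^N}$ with Frobenius $\pm q^{N/2}$. Its Chow motive $h_1(E_\pm)$ splits as $\sE_\pm\oplus\sE_\pm$, and $\sE_-^{\otimes2}\cong\sL$; see \S\ref{sec:sqrt}.

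Let $\chi\colon(\BT_r^+)^F\to\Lambda^\times$ be a character. For $\alpha\in\Phi$ let $r_\alpha$ be the depth of $\chi\circ\Nm_N\circ\alpha^\vee$ (see \S\ref{sec:adm}), and let $e_\alpha$ be the number of affine roots $f$ with gradient $\alpha$ and $0<f(\bx)<r_\alpha$. Put
\[
s_\chi=e_{\alpha_1}+\dots+e_{\alpha_l}.
\]
Call an $F$-orbit $\Omega\subseteq\Phi$ \emph{symmetric} if $\Omega=-\Omega$. Let $\nu_\chi$ be the number of symmetric orbits $\Omega$ for which $N/\#\Omega$ is even and $e_\alpha$ is odd for $\alpha\in\Omega$.

\begin{theorem}\label{thm:main}
Let $p$ and $T$ be arbitrary and let $\Delta$ be alternating. For a character $\chi$ of $(\BT_r^+)^F$ put $s=2\dim Y_r-s_\chi$.
\begin{enumerate}
\item There are a representation $\rho_\chi$ of $(\BG_r^+)^F$ on a free $\Lambda$-module of rank $q^{\frac12\sum_{\alpha\in\Phi}e_\alpha}$ and an equivariant isomorphism
\[
M^c(Y_r)[\chi]\cong\rho_\chi\otimes\sE_-^{\otimes(s-\nu_\chi)}\otimes\sE_+^{\otimes\nu_\chi}.
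\]
If $N$ is odd, then $s$ is even, $\nu_\chi=0$, and the right side means $\rho_\chi\otimes\sL^{\otimes s/2}$.
\item The representations $\rho_\chi\otimes\overline\BQ$ are irreducible and pairwise non-isomorphic. They do not depend on $\Delta$ nor, up to inflation, on $r$.
\end{enumerate}
\end{theorem}

Part (1) is proved in \S\ref{sec:motive} and part (2) in \S\ref{sec:traces}. The $\ell$-adic realization reads as follows.

\begin{corollary}\label{cor:coh}
The space $H^i_c(Y_r,\cool)[\chi]$ vanishes for $i\neq s$. For $i=s$ it is irreducible, and $F^N$ acts on it by $(-1)^{s+\nu_\chi}q^{sN/2}$.
\end{corollary}

In the situation of \cite{IN24} all orbits have length $N$, so $\nu_\chi=0$, and we recover the theorem proved there with no condition on $p$; the number $s_\chi$ is its homological degree. In general the sign matters. For some minimal elliptic pairs $Y_r$ is not maximal over any extension of $\BF_{q^N}$ (Example \ref{ex:Sp6}). Thus the maximality assertions in \cite[Conjecture 1.2]{IN24} and \cite[Theorem 1.6(2)]{IN25} need a correction.

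The motive also shows that the Chow groups obey the same pattern as the cohomology.

\begin{corollary}\label{cor:chow}
Over $\obF$ the following hold.
\begin{enumerate}
\item The module $(\Chow_i(Y_r)\otimes\Lambda)[\chi]$ is $\rho_\chi$ if $s=2i$, it is $\rho_\chi\otimes_\Lambda\overline\BQ/\Lambda$ if $s=2i+1$, and it is zero otherwise.
\item Let $X$ be a product of varieties $Y_r$ attached to alternating words. For all $i$ and all $\ell\neq p$ the cycle map
\[
\Chow^i(X)\otimes\BZ_\ell\longrightarrow H^{2i}(X,\BZ_\ell(i))
\]
is surjective, and its kernel is the torsion subgroup.
\end{enumerate}
\end{corollary}

One would like to have Theorem \ref{thm:main} for the variety \eqref{eq:Y} of every pair $(T,U)$. The next result gives the exact range.

\begin{theorem}\label{thm:range}
For any $T$, $U$ and $\bx$, with $Y_r$ as in \eqref{eq:Y}, the following are equivalent.
\begin{enumerate}
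\item No $F$-orbit of roots is contained in $\Phi^+$.
\item For all $r$ and $\chi$, the motive $M^c(Y_r)[\chi]$ is an irreducible representation tensored with an invertible motive.
\item For all $r$ and $\chi$, the representation $\bigoplus_iH^i_c(Y_r,\cool)[\chi]$ is irreducible.
\end{enumerate}
\end{theorem}

Outside this range the varieties satisfy a form of Murphy's law, in the spirit of \cite{Va}.

\begin{theorem}\label{thm:murphy}
Let $S$ be an affine scheme of finite type over $\BF_q$. There are $G$, $T$, $U$ and $\bx$ such that, for each $r\ge1$, the motive of the variety \eqref{eq:Y} has a direct summand $M^c(S_{\BF_{q^N}})\otimes\sL^{\otimes a}$ with $a\ge0$.
\end{theorem}

As $\BT_1^+$ is trivial, a single weight space can therefore be impure and occupy arbitrarily many degrees. We do not classify the pairs outside the range for which concentration in one degree happens to survive.

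\smallskip

The proof of Theorem \ref{thm:main} replaces the Howe factorization by Kirillov's reduction process, whose version for unipotent groups in characteristic $p$ goes back to Boyarchenko and Drinfeld; see \cite{Bo10}. The removal of an open subset by a linear character sum is modelled on \cite{Bo12} and \cite[\S5]{IN24}. The use of the depths $r_\alpha$ for small $p$, and the extension of $\chi$ to a subgroup through its torus component, appear in \cite{LNY1,LNY2}. The varieties \eqref{eq:Yword} are analogues of the braid varieties of \cite{BM}. What we add is that alternation of the word provides coordinates in which each character sum is either linear or Hermitian. Every step can then be carried out in integral motives.

\section{Notation and setup}

\subsection{General notation}
Let $\CO$ be the ring of integers of $\breve k$ and $\varpi$ a uniformizer of $k$. Put $\kappa=\BF_{q^N}$. The letter $n$ always denotes a positive multiple of $N$. A \emph{variety} is the perfection of a separated $\kappa$-scheme of finite type, and we describe it by its $\obF$-points. Smoothness and affine spaces are understood up to perfection. We use Lang's theorem freely. We fix an embedding $\overline\BQ\subseteq\cool$ and a nontrivial character $\psi\colon\BF_p\to\Lambda^\times$, and put $\psi_n=\psi\circ\Tr_{\BF_{q^n}/\BF_p}$. Since $\Lambda$ is a B\'ezout domain, finitely generated projective $\Lambda$-modules are free.

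\subsection{Graded subgroups}
Put $H=\BG_r^+$ and $C=H_0=\BT_r^+$. For real $t>0$ let $H^t$ be the image of $G(\breve k)_{\bx,t}$ in $H$, and let $H^t_\alpha=H_\alpha\cap H^t$. Then $[H^t,H^{t'}]\subseteq H^{t+t'}$, and multiplication $\prod_{\alpha\in\Phi\cup\{0\}}H_\alpha^t\to H^t$ is an isomorphism of varieties for any order of the factors. We fix an order on $\Phi$, and let $\pr\colon H=(\prod_{\alpha\in\Phi}H_\alpha)\times C\to C$ be the projection.

An $F$-stable closed subgroup $K\subseteq H$ is \emph{graded} if it is the product of the groups $K_\alpha=K\cap H_\alpha$, $\alpha\in\Phi\cup\{0\}$, and each $K_\alpha$ equals $H_\alpha^t$ for some $t$ depending on $\alpha$. Such a group is connected, and comparing dimensions shows that it is the product of the $K_\alpha$ in any order.

For $\alpha\in\Phi$ let $\delta_\alpha\in(0,1]$ be the least positive value at $\bx$ of an affine root with gradient $\alpha$. Then $\delta_\alpha+\delta_{-\alpha}\in\BZ$. Set
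\[
i_\alpha(K)=\dim H_\alpha/K_\alpha,\qquad \lev_\alpha(K)=\delta_\alpha+i_\alpha(K).
\]
Thus $K_\alpha$ is the image of the affine root subgroup with gradient $\alpha$ and value $\lev_\alpha(K)$. Let $K_\alpha^+$ be the image of the next smaller one. If $K_\alpha\ne1$, then $K_\alpha/K_\alpha^+$ is a line over $\obF$, and $F$ permutes these lines semilinearly.

Let $J$ be a graded normal subgroup of a graded group $K$. A \emph{layer} of $(K,J)$ is a graded subgroup $J\subsetneq A\subseteq K$, with $A/J$ central in $K/J$, of one of two kinds. It is \emph{toral} if $A_\alpha=J_\alpha$ for all $\alpha\in\Phi$. It is \emph{of type $\Omega$}, for an $F$-orbit $\Omega\subseteq\Phi$, if $A_\alpha/J_\alpha$ is a line for $\alpha\in\Omega$ and $A_\alpha=J_\alpha$ for all other $\alpha\in\Phi\cup\{0\}$.

\begin{lemma}\label{lm:layer}
If $J\subsetneq J'$ are graded normal subgroups of $K$, then $J'$ contains a layer of $(K,J)$.
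\end{lemma}

\begin{proof}
Let $t$ be maximal with $J'\cap H^t\not\subseteq J$. Then $[K,J'\cap H^t]\subseteq J'\cap H^{t+}\subseteq J$. There is $\alpha\in\Phi\cup\{0\}$ with $J_\alpha=H_\alpha^{t+}\subsetneq H_\alpha^t\subseteq J'$. The group $A=J\prod_iH^t_{F^i\alpha}$ is graded by a dimension count, and it is a layer.
\end{proof}

In particular $K/J$ is built from layers by central extensions. By induction, multiplication identifies $\prod_{\alpha\in\Phi\cup\{0\}}K_\alpha/J_\alpha$ with $K/J$.

\subsection{Words}
An $F$-orbit \emph{occurs} in $\Delta$ if it contains some $\alpha_j$. We call $\Delta$ \emph{weakly alternating} if all symmetric orbits occur, and the alternation condition holds for every $\beta$ whose orbit occurs. Put $d_\Omega=\#\{1\le j\le l:\alpha_j\in\Omega\}$. For such a word let $j^+$ be the first index after $j$ with $\alpha_{j^+}=-\alpha_j$. The map $j\mapsto j^+$ is a bijection commuting with $j\mapsto j+l$, so
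\begin{equation}\label{eq:d}
d_\Omega=d_{-\Omega}.
\end{equation}

\begin{lemma}\label{lm:words}
\begin{enumerate}
\item The variety \eqref{eq:Y} is the variety \eqref{eq:Yword} of any ordering of $\Phi^-\cap F\Phi^+$. This word is weakly alternating. It is alternating if and only if no $F$-orbit lies in $\Phi^+$, which holds if $T$ is elliptic.
\item For any $T$, any ordering of a set of representatives of $\Phi/\langle F\rangle$ is alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\overline\BU{}_r^+\cap F\BU_r^+$ is the product of its root subgroups in any order. The $i$th block of $l$ terms contains $\beta$ exactly if $F^{-i}\beta<0<F^{-i-1}\beta$, and it contains $-\beta$ exactly if the reverse inequalities hold. So the terms $\pm\beta$ record the sign changes of the periodic sequence $F^{-i}\beta$. These alternate, and they exist unless the orbit has constant sign. If $T$ is elliptic, each orbit has sum zero.

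(2) The positions of $\beta$ and of $-\beta$ form two disjoint arithmetic progressions with the same difference.
\end{proof}

\subsection{Motives}
We work in Voevodsky's category $\mathrm{DM}(\kappa,\Lambda)$, which contains Chow motives as a full subcategory. As $p$ is invertible in $\Lambda$, the following facts hold without resolution of singularities; see \cite[Chapter 5]{Ke} and \cite[\S8]{CD15}. The motive $M^c(X)$ is covariant for proper maps and invariant under universal homeomorphisms, so it is defined for our varieties. A closed subvariety $X_0\subseteq X$ gives a natural triangle $M^c(X_0)\to M^c(X)\to M^c(X\smallsetminus X_0)\to$. Moreover,
\begin{gather*}
M^c(X\times X')=M^c(X)\otimes M^c(X'),\qquad M^c(\BA^1)=\sL,\\
\Hom(\sL^{\otimes i},M^c(X))=\Chow_i(X)\otimes\Lambda.
\end{gather*}
If $X'\to X$ is a torsor under a finite $p$-group $\Gamma$, then $M^c(X')^\Gamma=M^c(X)$. The contravariant $\ell$-adic realization sends $M^c(X)$ to $R\Gamma_c(X_{\obF})$ \cite[\S7.2]{CD16}.

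For a character $\theta$ of $\Gamma$, we let $M^c(X')[\theta]$ be the summand on which $\gamma_*=\theta(\gamma)$ for all $\gamma\in\Gamma$. Its realization $H^*_c(X',\cool)[\theta]$ is the subspace on which $\gamma^*=\theta(\gamma)$.

Fix a finite $p$-group $\mu\subseteq\Lambda^\times$ containing the values of $\psi$ and of all characters of $C^F$. A \emph{phase} on $X$ is a class $\phi\in H^1(X,\mu)$, with constant coefficients. If $X'$ is the corresponding torsor, we put $M(X,\phi)=M^c(X')[\mu\hookrightarrow\Lambda^\times]$. Localization and the K\"unneth formula hold for $M(X,\phi)$ as well. The \emph{value} of $\phi$ at $x\in X(\BF_{q^n})$ is the element $\zeta\in\mu$ such that $F^n(x')=x'\zeta$ for $x'\in X'$ above $x$. By the Chebotarev density theorem, a phase on a smooth variety is determined by its values.

A function $f$ on $X$ gives the Artin--Schreier phase $\psi(f)$, with values $\psi_n(f(x))$. We have $\psi(f^p)=\psi(f)$.

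\begin{lemma}\label{lm:linear}
Let $\phi$ be a phase on $X$, and let $f_1,\dots,f_d$ be functions on $X$ with common zero locus $X_0$. Consider $\phi'=\phi\cdot\psi(\sum_if_it_i)$ on $X\times\BA^d$. Then
\[
M((X\smallsetminus X_0)\times\BA^d,\phi')=0,\qquad M(X\times\BA^d,\phi')\cong M(X_0,\phi)\otimes\sL^{\otimes d}.
\]
\end{lemma}

\begin{proof}
The Artin--Schreier cover of $\BA^1$ is again $\BA^1$. Its motive $\sL$ is indecomposable, so equals its invariant part, and $M(\BA^1,\psi(t))=0$. Stratify $X\smallsetminus X_0$ by the first $i$ with $f_i\neq0$. Over this stratum the function $\sum_jf_jt_j$ can replace $t_i$ as a coordinate. Now apply the K\"unneth formula and localization.
\end{proof}

\subsection{Square roots of the Lefschetz motive}\label{sec:sqrt}
A smooth projective curve $D$ with a rational point has motive $\Lambda\oplus h_1(D)\oplus\sL$, and $\Hom(h_1(D),h_1(D'))=\Hom(\mathrm{Jac}\,D,\mathrm{Jac}\,D')\otimes\Lambda$ \cite{Ma}. By Tate's theorem \cite{Ta}, if the Frobenius endomorphisms of two abelian varieties $B,B'$ over a finite field are the same integer, then
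\begin{equation}\label{eq:tate}
\Hom(B,B')\otimes\BZ_\ell=\Hom_{\BZ_\ell}(T_\ell B,T_\ell B')\quad\text{for all }\ell\ne p.
\end{equation}

Let $N$ be even. The curves $E_\pm$ exist by \cite[Theorem 4.1]{Wa}. By \eqref{eq:tate}, $\End(E_\pm)[1/p]$ is an Azumaya algebra of rank $4$. Over the integers of a splitting field, with $p$ inverted, it becomes the endomorphism ring of a projective module. Hence $\End(E_\pm)\otimes\Lambda\cong M_2(\Lambda)$. This gives the splitting $h_1(E_\pm)=\sE_\pm^{\oplus2}$, with $\End(\sE_\pm)=\Lambda$.

\begin{lemma}\label{lm:curve}
If $B=\mathrm{Jac}\,D$ has Frobenius $\pm q^{N/2}$, then every direct summand of $h_1(D)$ is a sum of copies of $\sE_\pm$.
\end{lemma}

\begin{proof}
By \eqref{eq:tate}, composition $\Hom(E_\pm,B)\otimes\Hom(B,E_\pm)\to\End(B)$ is surjective after inverting $p$. So $h_1(D)$ is a summand of some $\sE_\pm^{\oplus a}$. The summands of the latter correspond to summands of $\Lambda^a$, which are free.
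\end{proof}

The same argument over a finite extension shows that all the motives $\sE_\pm$, for all $N$, become isomorphic over $\obF$. The next lemma is a motivic form of \cite[Proposition 6.6.1]{BW}.

\begin{lemma}\label{lm:herm}
Let $2m$ divide $N$, put $Q=q^m$ and $\varepsilon=(-1)^{N/2m}$, and let $c\in\kappa^\times$ satisfy $c^Q=-c$. Then $M(\BA^1,\psi(cz^{Q+1}))\cong\sE_\varepsilon^{\oplus Q}$ and $\sE_\varepsilon^{\otimes2}\cong\sL$.
\end{lemma}

\begin{proof}
The smooth completion $D$ of the curve $v^p-v=cz^{Q+1}$ has genus $(p-1)Q/2$ and one point at infinity. For $z\in\BF_{Q^2}$ the element $cz^{Q+1}$ has trace zero to $\BF_Q$. Hence $\#D(\BF_{Q^2})=pQ^2+1$, which is the Weil bound. So the Frobenius of $\BF_{Q^2}$ is $-Q$ on the Jacobian, and that of $\kappa$ is $\varepsilon q^{N/2}$. Our motive is $h_1(D)[\psi]$. Its realization has dimension $Q$, since the $p-1$ nontrivial characters of $\BF_p$ are conjugate and $D/\BF_p$ is rational. Lemma \ref{lm:curve} gives the first claim.

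Applying it to $c$ and $-c$, we see that $(\sE_\varepsilon^{\otimes2})^{\oplus Q^2}$ is the motive of $\BA^2$ with the phase
\[
\psi\big(c(z+x)^{Q+1}-cz^{Q+1}\big)=\psi\big(cx^{Q+1}+c(x-x^{Q^2})z^Q\big).
\]
Here we replaced $czx^Q$ by its $Q$th power. Lemma \ref{lm:linear}, with the coordinate $z^Q$, shows that this motive is $\sL^{\oplus Q^2}$. Its summand $\sE_\varepsilon^{\otimes2}$ of rank one is therefore $\sL$.
\end{proof}

Taking $2m=N$ gives $\sE_-^{\otimes2}\cong\sL$.

\section{Admissible pairs}\label{sec:adm}

This section does not involve the word $\Delta$. Fix a character $\chi$ of $C^F$. Put $\Nm_n(t)=tF(t)\cdots F^{n-1}(t)$. Define $\chi_n=\chi\circ\Nm_n$ on $C^{F^n}$ and $\hchi_n=\chi_n\circ\pr$ on $H^{F^n}$. The depth $r_\alpha$ is the largest integer $h\ge1$ such that $\chi_N\circ\alpha^\vee$ is nontrivial on $1+\varpi^h\CO^{F^N}$, and it is $0$ if there is none. It is invariant under $F$ and $-1$, and so is
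\[
e_\alpha=\max(0,\,r_\alpha+1-\delta_\alpha-\delta_{-\alpha}).
\]
By transitivity of norms, $\chi_n\circ\alpha^\vee$ also has depth $r_\alpha$. If $r_\alpha>0$, it sends $1+\varpi^{r_\alpha}z$ to $\psi_n(c\bar z)$, with $c\in\kappa^\times$ independent of $n$.

\begin{definition}
A pair $(K,J)$ of graded subgroups, with $C\subseteq K$ and $J$ normal in $K$, is \emph{admissible} if for all $n$ the restriction of $\hchi_n$ to $J^{F^n}$ is a character invariant under conjugation by $K^{F^n}$.
\end{definition}

For example, $(H,1)$ is admissible. Let $(K,J)$ be admissible. Then $\hchi_n$ is the only character of $J^{F^n}$ that equals $\chi_n$ on $J_0^{F^n}$ and is trivial on the root subgroups, so it is $F$-invariant. Being $C^{F^n}$-invariant, it combines with $\chi_n$ to a character of $(CJ)^{F^n}$, which is again given by $\hchi_n$.

Let $\overline K$ be the quotient of $K^{F^n}$ by the kernel of $\hchi_n|_{J^{F^n}}$. The image of $J^{F^n}$ in $\overline K$ is central, and we identify it with a subgroup of $\mu$. For a layer $A$, and also for $A=J$, we get an $F$-invariant bimultiplicative pairing
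\[
b\colon A^{F^n}\times K^{F^n}\to\mu,\qquad b(a,g)=\hchi_n(a^{-1}g^{-1}ag).
\]
It is trivial if either argument is in $J$, and $ag=ga\cdot b(a,g)$ holds in $\overline K$.

\begin{lemma}\label{lm:pairing}
Let $(K,J)$ be admissible.
\begin{enumerate}
\item For all $\alpha\in\Phi$ we have $\lev_\alpha(J)+\lev_{-\alpha}(K)>r_\alpha$, that is,
\begin{equation}\label{eq:ineq}
i_\alpha(J)+i_{-\alpha}(K)\ge e_\alpha .
\end{equation}
\item Let $A$ be a toral layer, or a layer of type $\Omega$ with \eqref{eq:ineq} strict on $\Omega$. Then $b=1$, and $(K,A)$ is admissible.
\item Let $A$ be a layer of type $\Omega$ with equality in \eqref{eq:ineq} on $\Omega$. Replacing the factors $K_{-\alpha}$ of $K$ by $K^+_{-\alpha}$, for $\alpha\in\Omega$, yields a graded normal subgroup $K'\supseteq CJ$. In $\kappa$-rational linear coordinates on $A_\alpha/J_\alpha$ and $K_{-\alpha}/K_{-\alpha}^+$,
\begin{equation}\label{eq:b}
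b(a,g)=\psi_n\Big(\sum_{\alpha\in\Omega}c_\alpha a_\alpha g_{-\alpha}\Big),
\end{equation}
with $c_\alpha\in\kappa^\times$ independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a layer or $A=J$. Take $F^n$-fixed elements $a\in A_\alpha$ and $g\in K_\beta$, with $\alpha,\beta\in\Phi\cup\{0\}$. Unless $\beta=-\alpha\neq0$, their commutator is a product of elements of distinct root subgroups. These factors lie in $J^{F^n}$, as $J$ is graded. So $b(a,g)=1$.

If $\beta=-\alpha\ne0$, parametrize the two root groups by an $F^N$-equivariant homomorphism $\mathrm{SL}_2\to G$, and lift $a,g$ to $F^n$-fixed elements $u_\alpha(\xi),u_{-\alpha}(\eta)$. Then
\[
u_\alpha(\xi)u_{-\alpha}(\eta)=u_{-\alpha}\Big(\frac{\eta}{1+\xi\eta}\Big)\,\alpha^\vee(1+\xi\eta)\,u_\alpha\Big(\frac{\xi}{1+\xi\eta}\Big).
\]
Thus $g^{-1}aga^{-1}\in H_{-\alpha}\,\alpha^\vee(1+\xi\eta)H_\alpha$, and again all three factors lie in $J^{F^n}$. Hence
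\begin{equation}\label{eq:sl2}
b(a,g)=\chi_n(\alpha^\vee(1+\xi\eta)).
\end{equation}
As the elements and their lifts vary, $\xi\eta$ runs through $\varpi^h\CO^{F^n}$ with $h=\lev_\alpha(A)+\lev_{-\alpha}(K)$. For $A=J$ we have $b=1$, which proves (1).

In case (2) either $A$ is toral or $h>r_\alpha$ for $\alpha\in\Omega$. So $b=1$, and the image of $A^{F^n}$ in $\overline K$ is central. If $A$ is toral, then $A\subseteq CJ$ and we are done. Otherwise this image is the direct product of the image of $J^{F^n}$ and the groups $(A_\alpha/J_\alpha)^{F^n}$, $\alpha\in\Omega$. The projection to the first factor is an invariant character of $A^{F^n}$ which is trivial on the root subgroups. It therefore equals $\hchi_n$.

In case (3) we have $h=r_\alpha$ for $\alpha\in\Omega$. By \eqref{eq:sl2}, $b$ is nontrivial on $A_\alpha\times K_{-\alpha}$, so $K_{-\alpha}\neq J_{-\alpha}$, and \eqref{eq:b} follows. For every $n$ the right kernel of $b$ is $K'^{F^n}$. Hence $K'$ is a normal subgroup of $K$ containing $CJ$.
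\end{proof}

We call a layer \emph{null} in case (2). In case (3) we call it \emph{isotropic} if $A\subseteq K'$, and \emph{symplectic} otherwise. An isotropic layer is a null layer of $(K',J)$, so $(K',A)$ is admissible. For a symplectic layer, some $A_\alpha$ with $\alpha\in\Omega$ is not contained in $K'$. Then $\Omega$ is symmetric and $A_\alpha=K_\alpha$ for all $\alpha\in\Omega$.

A \emph{move} replaces $(K,J)$ by $(K,A)$ for a null layer $A$, or by $(K',A)$ for an isotropic layer $A$. Each move lowers $\dim K/J$. So finitely many moves lead from any admissible pair to a \emph{terminal} one, that is, a pair all of whose layers are symplectic.

\begin{lemma}\label{lm:terminal}
Let $(K,J)$ be terminal, with layers $A^1,\dots,A^t$ of types $\Omega_1,\dots,\Omega_t$.
\begin{enumerate}
\item We have $C\subseteq J$ and $K/J=\prod_iA^i/J$. The commutator defines a nondegenerate pairing $b$ on $(K/J)^{F^n}$, for which the factors are orthogonal.
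\item If $(K,J)$ is reached from $(H,1)$ by moves, then \eqref{eq:ineq} is an equality for all $\alpha$, and the $\Omega_i$ are the symmetric orbits on which $e_\alpha$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The intersection of the groups $K'$ attached to the $A^i$ is graded and normal in $K$. It contains $CJ$ but no layer, so it equals $J$ by Lemma \ref{lm:layer}. This gives the decomposition, and the rest follows from \eqref{eq:b}.

(2) The inequalities $i_\alpha(K)+i_{-\alpha}(K)\le e_\alpha$ hold for $K=H$. They survive a move along an isotropic layer of type $\Omega$, because for $\alpha\in\Omega$
\[
i_\alpha(K')+i_{-\alpha}(K')\le i_\alpha(A)+i_{-\alpha}(K)+1=e_\alpha.
\]
So they hold for the terminal pair. Outside the $\Omega_i$ we have $K_\alpha=J_\alpha$, so \eqref{eq:ineq} is an equality there. On the $\Omega_i$ it is an equality by definition. On a symmetric orbit $i_\alpha(K)=i_{-\alpha}(K)$, so $e_\alpha=2i_\alpha(K)+\dim K_\alpha/J_\alpha$.
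\end{proof}

\section{The motive of $Y_r$}\label{sec:motive}

In \S\S\ref{sec:Z}--\ref{sec:term} the word $\Delta$ is weakly alternating.

\subsection{The varieties $Z_{K/J}$}\label{sec:Z}
Let $K\supseteq C$ be graded and let $J$ be a graded normal subgroup. Put $V_K=\prod_{j=1}^lK_{\alpha_j}$, $V_{K/J}=V_K/V_J$ and $\pi(u)=u_1\cdots u_l$. For $y\in K^{F^N}$ define
\begin{align*}
L_y(g,u)&=F(g)^{-1}yg\,\pi(u),\\
Y_K(y)&=\{(g,u)\in K\times V_K: L_y(g,u)=1\},\\
Z_{K/J}(y)&=\Big\{(g,u)\in\Big(\prod_{\alpha\in\Phi}K_\alpha/J_\alpha\Big)\times V_{K/J}: L_y(g,u)\in CJ/J\Big\}.
\end{align*}
We omit $y$ if $y=1$, and $J$ if $J=1$. Thus $Y_r=Y_H$. The twist by $y$ is needed only in \S\ref{sec:traces}. For $\tau\in C$ we have
\begin{equation}\label{eq:tau}
L_y(g\tau,\tau^{-1}u\tau)=F(\tau)^{-1}L_y(g,u)\tau.
\end{equation}
So $Y_K(y)$, with its $C^F$-action, is the pullback of the Lang torsor $\tau\mapsto\tau^{-1}F(\tau)$ of $C$ along $L_y\colon Z_K(y)\to C$.

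Let $A$ be a layer of type $\Omega$. We write $A/J=\bigoplus_{\beta\in\Omega}A_\beta/J_\beta$ additively, and put
\[
P=\{(a,w)\in A/J\times V_{A/J}: F(a)=a+\pi(w)\}.
\]
If $\Omega$ does not occur, $P=(A/J)^F$ is finite. Suppose it occurs. To $(a,w)\in P$ we attach the sequence $(a_j)_{j\in\BZ}$ with $a_1=a$, $a_{j+1}=a_j+w_j$ for $1\le j\le l$, and $a_{j+l}=F(a_j)$. For each $j$ with $\alpha_j\in-\Omega$, let $z_j$ be the $(-\alpha_j)$-component of $a_j$. Then $z_{j+l}=F(z_j)$.

\begin{lemma}\label{lm:torsor}
\begin{enumerate}
\item If $\Omega$ occurs, the $z_j$ with $1\le j\le l$ define an isomorphism $P\cong\BG_a^{d_\Omega}$.
\item The projection $Z_{K/J}(y)\to Z_{K/A}(y)$ is a $P$-torsor, and it is trivial if $\Omega$ occurs. For a toral layer $A$ it is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $P$ is the group of all sequences with $a_{j+l}=F(a_j)$ and $a_{j+1}-a_j\in A_{\alpha_j}/J_{\alpha_j}$. The second condition says that, for each $\beta\in\Omega$, the $\beta$-component of $a_j$ is constant on each interval $i<j\le i'$, where $i,i'$ are consecutive positions of $\beta$. By alternation such an interval contains exactly one position $j$ of $-\beta$, and the constant is $z_j$. So the $z_j$ determine the sequence and are subject only to $z_{j+l}=F(z_j)$.

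(2) Lift a point of $Z_{K/A}(y)$ to a pair $(g,u)$ modulo $J$. Then $L_y(g,u)$ lies in $CA/J=CJ/J\times A/J$. Replacing $(g,u)$ by $(ga,uw)$ adds $a+\pi(w)-F(a)$ to the second component. This homomorphism of $(a,w)$ is surjective with kernel $P$, so we have a $P$-torsor. Torsors under $\BG_a^d$ over an affine base are trivial. For a toral layer $CA=CJ$.
\end{proof}

By Lemma \ref{lm:layer}, all $Z_{K/J}(y)$ are therefore smooth and equidimensional. If $\Delta$ is alternating, then
\begin{equation}\label{eq:bundle}
Z_K(y)\cong Z_{K/J}(y)\times\BA^{\dim V_J}\quad\text{over }Z_{K/J}(y).
\end{equation}

Now let $(K,J)$ be admissible. Choose $\kappa$-rational sections of the maps $K_\alpha\to K_\alpha/J_\alpha$. Pull back the Lang torsor of $C$ along the composite of these sections with $\pr\circ L_y$, and push it out along $\chi$. This gives a phase $\phi$ on $Z_{K/J}(y)$, with values
\begin{equation}\label{eq:phi}
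\phi(g,u)=\hchi_n(L_y(g,u)).
\end{equation}
The right side may be computed with any $F^n$-fixed lift of $(g,u)$ to $K\times V_K$. Indeed, $\hchi_n|_{J^{F^n}}$ is invariant under $F$ and $K^{F^n}$ and trivial on root subgroups. In particular the phases $\phi$ for different $J$ are compatible with pullback. By construction $M^c(Y_K)[\chi]=M(Z_K,\phi)$.

\subsection{Isotropic layers}

\begin{proposition}\label{prop:iso}
Let $A$ be an isotropic layer of the admissible pair $(K,J)$, and let $Z^\circ\subseteq Z_{K/J}$ be the open subset where $u\notin V_{K'/J}$. Then $M(Z^\circ,\phi)=0$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the type of $A$. If $\Omega$ does not occur, neither does $-\Omega$, and $Z^\circ$ is empty. Assume that it occurs. Take $F^n$-fixed lifts of $\BF_{q^n}$-points $(g,u)$ of $Z_{K/J}$ and $(a,w)$ of $P$. Moving each $u_j$ to the left in $\overline K$ gives
\[
a\,u_1w_1\cdots u_lw_l=\pi(u)\,a\,\pi(w)\prod_{j=1}^lb(a_j,u_j).
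\]
The element $L_1(g,u)\in CJ$ commutes with $A^{F^n}$ in $\overline K$. Hence
\[
\phi(ga,uw)=\phi(g,u)\cdot\hchi_n\big(F(a)^{-1}a\,\pi(w)\big)\cdot\prod_{j=1}^lb(a_j,u_j).
\]
As $(K',A)$ is admissible, $\hchi_n$ is an $F$-invariant character of $A^{F^n}$ which is trivial on root subgroups. So the middle factor is $1$. By \eqref{eq:b} the last factor is
\[
\psi_n\Big(\sum_{1\le j\le l,\ \alpha_j\in-\Omega}c_{-\alpha_j}z_j\bar u_j\Big),
\]
where $\bar u_j$ is the class of $u_j$ modulo $K'$. Since $A\subseteq K'$, the $\bar u_j$ are functions on $Z_{K/A}$. Trivialize $Z_{K/J}\cong Z_{K/A}\times P$ by Lemma \ref{lm:torsor}. Comparing values, $\phi$ is the product of a phase on $Z_{K/A}$ with $\psi(\sum c_{-\alpha_j}\bar u_jz_j)$. The set $Z^\circ$ is the locus where some $\bar u_j\ne0$, so Lemma \ref{lm:linear} applies.
\end{proof}

\subsection{Terminal pairs}\label{sec:term}

\begin{proposition}\label{prop:term}
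Let $(K,J)$ be terminal. For the type $\Omega$ of a layer put $Q_\Omega=q^{\#\Omega/2}$ and $\varepsilon(\Omega)=(-1)^{N/\#\Omega}$. Then $d_\Omega$ is odd, and
\[
M(Z_{K/J},\phi)\cong\bigotimes_\Omega\big(\sE_{\varepsilon(\Omega)}\otimes\sL^{\otimes(d_\Omega-1)/2}\big)^{\oplus Q_\Omega},
\]
where $\Omega$ runs through the types of the layers.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:terminal}(1), $Z_{K/J}$ is the product of the groups $P$ attached to the layers. Distinct layers commute in $\overline K$, so $\phi$ is the product of its restrictions to the factors. We may thus consider one layer $A$, of type $\Omega$. Put $\#\Omega=2m$, $Q=q^m$ and $d=d_\Omega$. Then $F^m=-1$ on $\Omega$. The value of $\phi$ at $(a,w)\in P$ is $F(\tilde a)^{-1}\tilde a\,\pi(w)\in\overline K$, for any lift $\tilde a$ of $a$.

The groups $(A_\beta/J_\beta)^{F^n}$ embed in $\overline K$, and two of them commute unless the roots are opposite. For $j\in\BZ$ let $\Omega(j)$ be the set of $\beta\in\Omega$ which appear before $-\beta$ in $\alpha_j,\alpha_{j+1},\dots$. Define a lift of $a\in(A/J)^{F^n}$ by
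\[
\theta_j(a)=\prod_{\beta\in\Omega(j)}a_{-\beta}\,a_\beta\in\overline K .
\]
Then $F\theta_j=\theta_{j+l}F$. If $\alpha_j\notin\Omega$, then $\theta_{j+1}=\theta_j$ and $a_{j+1}=a_j$. If $\alpha_j\in\Omega$, then $\alpha_j\in\Omega(j)$, and $\Omega(j+1)$ arises by replacing $\alpha_j$ with $-\alpha_j$. The components of $a_{j+1}$ at $-\alpha_j$ and at $\alpha_j$ are $z_j$ and $z_{j^+}$. So in this case
\[
\theta_j(a_j)w_j=\theta_j(a_{j+1})=\theta_{j+1}(a_{j+1})\,b(z_j,z_{j^+}).
\]
Take $\tilde a=\theta_1(a_1)$, so that $F(\tilde a)=\theta_{l+1}(a_{l+1})$. We obtain
\[
\phi(a,w)=\prod_{1\le j\le l,\ \alpha_j\in\Omega}b(z_j,z_{j^+}).
\]

As $b$ is $F$-invariant, each factor depends only on $j$ modulo $l$. Fix $\beta\in\Omega$ and let $j_1<j_2<\cdots$ be the positive positions of $\pm\beta$. Those in $[1,ml]$ represent each class in the product exactly once. So $j_{d+1}=j_1+ml$. The term in this position is $F^m\alpha_{j_1}=-\alpha_{j_1}$, so $d$ is odd by alternation. With $\zeta_i=z_{j_i}$, the functions $\zeta_1,\dots,\zeta_d$ are coordinates on $P$, and
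\[
\phi=\prod_{i=1}^db(\zeta_i,\zeta_{i+1}),\qquad\zeta_{d+1}=F^m(\zeta_1).
\]

Put $\gamma=-\alpha_{j_1}$. Choose $\BF_{Q^2}$-rational coordinates $z$ on $A_\gamma/J_\gamma$ and $z'$ on $A_{-\gamma}/J_{-\gamma}$ in which $F^m$ is the $Q$th power map in both directions. By \eqref{eq:b}, $b(z,z')=\psi_n(czz')$ with $c\in\kappa^\times$. The pairing is skew and $F^m$-invariant, so $\psi_n(-cz^Qz'^Q)=\psi_n(czz')=\psi_n(c^Qz^Qz'^Q)$. Hence $c^Q=-c$, and
\[
\phi=\psi\big(c\zeta_2(\zeta_1-\zeta_3)+\dots+c\zeta_{d-1}(\zeta_{d-2}-\zeta_d)+c\zeta_d\zeta_1^Q\big).
\]
Lemma \ref{lm:linear}, applied to the variables of even index, gives
\[
M(P,\phi)\cong M(\BA^1,\psi(c\zeta_1^{Q+1}))\otimes\sL^{\otimes(d-1)/2}.
\]
We conclude by Lemma \ref{lm:herm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}\label{sec:proof1}
Let $\Delta$ be alternating and $(K,J)$ admissible. Let $A$ be an isotropic layer. By Lang's theorem, the closed subvariety of $Y_K$ where $u\in V_{K'}$ is the disjoint union of the translates $gY_{K'}$, $g\in K^F/K'^F$. By Proposition \ref{prop:iso} and \eqref{eq:bundle}, the $\chi$-part of the motive of its complement is zero. So the closed immersion gives an equivariant isomorphism
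\begin{equation}\label{eq:ind}
\Ind_{K'^F}^{K^F}M^c(Y_{K'})[\chi]\cong M^c(Y_K)[\chi].
\end{equation}

If $(K,J)$ is terminal, Proposition \ref{prop:term} and \eqref{eq:bundle} show that $M^c(Y_K)[\chi]$ is a sum of $q^{\frac12\dim K/J}$ copies of
\[
\sI=\sL^{\otimes\dim V_J}\otimes\bigotimes_\Omega\big(\sE_{\varepsilon(\Omega)}\otimes\sL^{\otimes(d_\Omega-1)/2}\big).
\]
This motive is invertible by Lemma \ref{lm:herm}. So $\End(\sI)=\Lambda$, and $K^F$ acts on $M^c(Y_K)[\chi]$ by matrices over $\Lambda$. A move along a null layer does not change $K$. Using \eqref{eq:ind}, we find for every admissible pair $(K,J)$ an equivariant isomorphism
\begin{equation}\label{eq:rhoK}
M^c(Y_K)[\chi]\cong\rho_K\otimes\sI .
\end{equation}
Here $\rho_K$ is a $\Lambda$-free representation of $K^F$, and $\sI$ belongs to a terminal pair reached from $(K,J)$.

Put $\rho_\chi=\rho_H$, and let $(K,J)$ be a terminal pair reached from $(H,1)$. By Lemma \ref{lm:terminal}(2) the rank of $\rho_\chi$ is $q$ to the power
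\begin{equation}\label{eq:rank}
\dim H/K+\tfrac12\dim K/J=\tfrac12\sum_{\alpha\in\Phi}\big(i_\alpha(J)+i_{-\alpha}(K)\big)=\tfrac12\sum_{\alpha\in\Phi}e_\alpha .
\end{equation}
Counting $\sL$ as two factors $\sE_-$, the number of factors of $\sI$ is
\[
2\dim V_J+\sum_\Omega d_\Omega=\dim V_J+\dim V_K=2\dim Y_r-\sum_{j=1}^l\big(i_{\alpha_j}(J)+i_{\alpha_j}(K)\big).
\]
By \eqref{eq:d} we may replace $i_{\alpha_j}(K)$ with $i_{-\alpha_j}(K)$ in the sum. So this number is $2\dim Y_r-s_\chi=s$. By Lemma \ref{lm:terminal}(2), exactly $\nu_\chi$ of the factors are $\sE_+$. If $N$ is odd there are no symmetric orbits, and $\sI$ is a power of $\sL$. \qed

\section{Traces and irreducibility}\label{sec:traces}

Let $\Delta$ be alternating. In this section the representations $\rho_K$ of \eqref{eq:rhoK} are taken over $\overline\BQ$. We compute their traces by counting points, as in \cite[Lemma 2.12]{Bo12} and \cite[\S6]{IN24}, and organize the count by Shintani's norm correspondence. For $x\in K$ put
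\[
h(x)=xF^N(x)^{-1},\qquad y(x)=F(x)^{-1}x.
\]
Then $h(x)\in K^F$ if and only if $y(x)\in K^{F^N}$. We consider only such $x$. By Lang's theorem, $h(x)$ takes all values in $K^F$ and $y(x)$ all values in $K^{F^N}$. The same holds in every graded subgroup.

\begin{lemma}\label{lm:trace}
Let $(K,J)$ be admissible. There is a function $\Psi$ on $K^{F^N}$ such that
\[
\tr\rho_K(h(x))=\Psi(y(x)),\qquad\Psi(yz)=\Psi(y)\hchi_N(z)\quad(z\in J^{F^N}).
\]
The group $J^F$ acts on $\rho_K$ by the character $\omega_J$ given by
\begin{equation}\label{eq:omega}
\omega_J(h(x))=\hchi_N(y(x))\qquad(x\in J).
\end{equation}
It agrees with $\chi$ on $J_0^F$.
\end{lemma}

\begin{proof}
Write $h=h(x)$ and $y=y(x)$. The map $(g,u)\mapsto(xg,u)$ is a $C^F$-equivariant isomorphism $Y_K(y)\to Y_K$ over $\obF$, and it carries $F^N$ to $hF^N$. By the Grothendieck trace formula and \eqref{eq:rhoK},
\[
\sum_{(g,u)\in Z_K(y)(\kappa)}\phi(g,u)=\sum_i(-1)^i\tr\big((hF^N)^*,H^i_c(Y_K,\cool)[\chi]\big)=\lambda\tr\rho_K(h),
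\]
where $\lambda\ne0$ depends only on $\sI$. Let $\Psi(y)$ be the left side divided by $\lambda$. By \eqref{eq:bundle} it is a fixed multiple of the sum of $\phi$ over $Z_{K/J}(y)(\kappa)$. Replacing $y$ by $yz$ does not change $Z_{K/J}(y)$, and it multiplies the values \eqref{eq:phi} by $\hchi_N(z)$. This proves the two formulas.

For $x\in J$ they give $\tr\rho_K(h)=\hchi_N(y)\dim\rho_K$. As $\hchi_N(y)$ is a root of unity, $h$ acts by this scalar. For $x\in J_0$ we have $h=\Nm_N(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We first show, by induction on $\dim K/J$, that for an admissible pair $(K,J)$ the representation $\rho_K$ is irreducible and independent of $\Delta$.

Let $(K,J)$ be terminal and put $W=(K/J)^{F^N}$. For $g\in K^F$ we have $h(xg)=h(x)$ and $y(xg)=g^{-1}y(x)g$. So
\[
\Psi(y)=\Psi(g^{-1}yg)=\Psi(y)\,b(y,g).
\]
If $\Psi(y)\ne0$, the class of $y$ is therefore orthogonal to $W^F$. As $b$ is nondegenerate and $F$-invariant, this class lies in $(F-1)W$. Then the class of $h$, which is $\sum_{i<N}F^i(y)$, vanishes. Thus the character of $\rho_K$ is $\dim\rho_K\cdot\omega_J$ on $J^F$ and zero elsewhere. Since $(\dim\rho_K)^2=[K^F:J^F]$, it has norm one. By \eqref{eq:omega} it does not depend on $\Delta$.

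If there is a null layer $A$, we apply the induction hypothesis to $(K,A)$. Suppose there is an isotropic layer $A$. The normal subgroup $A^F$ of $K^F$ acts on $\rho_{K'}$ by $\omega_A$. Conjugating $x\in A$ by $g\in K^F$ in \eqref{eq:omega} gives
\[
\omega_A(g^{-1}h(x)g)=\omega_A(h(x))\,b(y(x),g).
\]
So the stabilizer of $\omega_A$ in $K^F$ is $K'^F$. By \eqref{eq:ind} and Clifford theory, $\rho_K=\Ind\rho_{K'}$ is irreducible, and $\rho_{K'}$ is its $\omega_A$-isotypic part. This completes the induction.

Next let $(K,J)$ be admissible for both $\chi$ and $\chi'$, and assume that the two representations $\rho_K$ are isomorphic. We show $\chi=\chi'$ by the same induction. By Lemma \ref{lm:trace} the characters agree on $J_0^F$. Hence $\hchi_n=\hchi'_n$ on $J^{F^n}$, so the pairings $b$, and with them the kinds of the layers and the groups $K'$, are the same for $\chi$ and $\chi'$. If the pair is terminal, then $J_0=C$ and we are done. For a null layer we pass to $(K,A)$. For an isotropic layer we have $A_0=J_0$, so the two characters $\omega_A$ agree. Then the two representations $\rho_{K'}$ are isomorphic, and we pass to $(K',A)$. The case $(K,J)=(H,1)$ shows that the $\rho_\chi$ are pairwise non-isomorphic.

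Finally let $r'\ge r$. The quotient of $Y_{r'}$ by the kernel of $(\BG^+_{r'})^F\to(\BG_r^+)^F$ is a trivial bundle of affine spaces over $Y_r$. So the cohomology of $Y_r$ is, up to shift, an equivariant summand of that of $Y_{r'}$. By irreducibility, $\rho_\chi$ does not depend on $r$.
\end{proof}

\section{Cohomology and algebraic cycles}

The realization of $\sE_\pm$ is a line in degree $1$ on which $F^N$ acts by $\pm q^{N/2}$. So Corollary \ref{cor:coh} follows from Theorem \ref{thm:main}. In particular $Y_r$ is maximal over $\kappa$, meaning that $F^N$ acts on each $H^i_c$ by $(-1)^iq^{iN/2}$, exactly when all $\nu_\chi$ are even.

\begin{example}\label{ex:Sp6}
Let $G=\mathrm{Sp}_6$, let $\bx$ be hyperspecial, and let $F$ act on the standard basis of $X^*(T)$ by $\epsilon_1\mapsto\epsilon_2\mapsto-\epsilon_1$ and $\epsilon_3\mapsto-\epsilon_3$. Then $T=T'\times T''$ is elliptic, with $\dim T''=1$, and $N=4$. Take $r=3$, and let $\chi$ be trivial on $T'$ and of depth $2$ on $T''$. Then $e_\alpha=1$ if $\alpha$ involves $\epsilon_3$, and $e_\alpha=0$ otherwise. The only symmetric orbit involving $\epsilon_3$ is $\{\pm2\epsilon_3\}$. So $s$ is odd and $\nu_\chi=1$, and $F^4$ has a positive eigenvalue in odd degree. Hence, for every $U$, the variety $Y_3$ is not maximal over any finite extension of $\BF_{q^4}$.
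\end{example}

\begin{proof}[Proof of Corollary \ref{cor:chow}]
Over $\obF$ all the $\sE_\pm$ are isomorphic to one motive $\sE$, with $\sE^{\oplus2}=h_1(E)$ for a supersingular elliptic curve $E$, and $\sE^{\otimes2}\cong\sL$. So $M^c(Y_r)[\chi]$ is $\rho_\chi\otimes\sL^{\otimes a}$ if $s=2a$, and $\rho_\chi\otimes\sE\otimes\sL^{\otimes a}$ if $s=2a+1$.

For $i\neq a$ there are no nonzero maps from $\sL^{\otimes i}$ to $\sL^{\otimes a}$ or to $\sE\otimes\sL^{\otimes a}$. For $i=a$ the first group is $\Lambda$. The second is the image of the idempotent defining $\sE$ on
\[
E(\obF)\otimes\Lambda=\bigoplus_{\ell\neq p}(T_\ell E\otimes\Lambda)\otimes_{\BZ_\ell}\BQ_\ell/\BZ_\ell .
\]
Its image on $T_\ell E\otimes\Lambda$ is projective of rank one over $\BZ_\ell\otimes\Lambda$. This ring is a filtered union of semilocal rings, so the image is free. Hence the second group is $\overline\BQ/\Lambda$, and (1) follows.

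By the K\"unneth formula, $M^c(X)$ is a sum of motives $\sL^{\otimes a}$ and $\sE\otimes\sL^{\otimes a}$. As $X$ is smooth, Poincar\'e duality identifies the cycle map with the map to Borel--Moore homology given by the integral $\ell$-adic realization. We tensor it with $\Lambda$ and compute it summand by summand. For $\sL^{\otimes a}$ it is an isomorphism of torsion-free modules. For $\sE\otimes\sL^{\otimes a}$ its source is torsion and its target is zero, the homology being in odd degree. Since $\Lambda$ is faithfully flat over $\BZ[1/p]$, this proves (2).
\end{proof}

\section{Pairs with a positive orbit}

\subsection{Proof of Theorem \ref{thm:range}}
Lemma \ref{lm:words} and Theorem \ref{thm:main} show that (1) implies (2), and (2) implies (3) by realization. Now suppose that some $F$-orbit lies in $\Phi^+$. The word of $(T,U)$ is weakly alternating, and this orbit does not occur in it. For suitable $\chi$ and $r$ we construct two nonzero subrepresentations of $H^*_c(Y_r,\cool)[\chi]$ of different dimensions.

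\smallskip
\emph{Step 1: subrepresentations from moves.}
For an admissible pair put
\[
X_{K,J}=\{(g,u)\in K\times V_K: L_1(g,u)\in CJ\}.
\]
Pull back the Lang torsor of $C$ along $\pr\circ L_1$, and let $\CH(K,J)$ be the $\chi$-part of the total compactly supported cohomology of this cover. Left translation by $K^F$ preserves $L_1$, so $\CH(K,J)$ is a representation of $K^F$. By \eqref{eq:tau} the cover of $X_{H,1}$ is $Y_r\times C$. Thus $\CH(H,1)\cong H^*_c(Y_r,\cool)[\chi]$, ignoring degrees.

For $g\in\prod_{\alpha\in\Phi}K_\alpha$ and $\tau\in C$, send $(g\tau,\tau^{-1}u\tau)$ to the class of $(g,u)$ modulo $J$. By \eqref{eq:tau} this makes $X_{K,J}$ a trivial bundle of affine spaces over $Z_{K/J}$. As $\chi_n(F(\tau)^{-1}\tau)=1$ for $\tau\in C^{F^n}$, the phase of our cover is the pullback of $\phi$. We deduce three facts.

(a) If $A$ is a null layer, then $\CH(K,A)$ embeds in $\CH(K,J)$. Indeed, consider ordinary cohomology with coefficients in the dual local system. Restriction along $X_{K,J}\subseteq X_{K,A}$ is equivariant, and it is identified with pullback along $Z_{K/J}\to Z_{K/A}$. The latter map is a bundle of affine spaces or a finite Galois cover, by Lemma \ref{lm:torsor}. So restriction is injective. Now use Poincar\'e duality and semisimplicity.

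(b) If $A$ is isotropic, then $\CH(K,J)\cong\Ind_{K'^F}^{K^F}\CH(K',J)$. Indeed, the locus $u\in V_{K'}$ is the disjoint union of the $gX_{K',J}$, $g\in K^F/K'^F$, and its complement contributes nothing by Proposition \ref{prop:iso}. The same formula holds for any graded $K'$ with $CJ\subseteq K'\subseteq K$ and $V_{K'}=V_K$, as the complement is then empty. We call the passage to such a pair $(K',J)$ an \emph{extra move}.

(c) If $(K,J)$ is terminal, then $\dim\CH(K,J)=q^{\frac12\dim K/J}$, by Proposition \ref{prop:term}.

Hence any sequence of moves and extra moves from $(H,1)$ to a terminal pair $(K,J)$ gives a subrepresentation of $\CH(H,1)$ of dimension
\begin{equation}\label{eq:subdim}
q^{\frac12\sum_{\alpha\in\Phi}(i_\alpha(J)+i_{-\alpha}(K))},
\end{equation}
by the first equality in \eqref{eq:rank}. Without extra moves this is $q^{\frac12\sum e_\alpha}$, by Lemma \ref{lm:terminal}(2). It remains to reach a terminal pair for which \eqref{eq:ineq} is strict for some $\alpha$.

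\smallskip
\emph{Step 2: the character.}
Put $n_0=\#\Phi$, and let $T_{\rm sc}$ be the preimage of $T$ in the simply connected cover of the derived group. Choose an integer $h\ge10(n_0+1)$ so large that $T_{\rm sc}(k)_{h-n_0}$ injects into $T(k)_{0+}$. Let $\Gamma=T_{\rm sc}(k)_{h-n_0}/T_{\rm sc}(k)_{h+1}$, and let $\Gamma_\alpha\subseteq\Gamma$ be the image of $1+\varpi^{h-n_0}\CO^{F^N}$ under $\Nm_N\circ\alpha^\vee$.

On each of the $n_0+1$ graded pieces this map is $z\mapsto\sum_{i<N}F^i(\alpha^\vee)\otimes z^{q^i}$. Coroots are indivisible in the coroot lattice, so this is a nonzero polynomial of degree less than $q^N$. It does not vanish identically on $\kappa$. Thus $\#\Gamma_\alpha\ge2^{n_0+1}>n_0$, and by counting some character of $\Gamma$ is nontrivial on every $\Gamma_\alpha$. Inflate it and extend it to a smooth character $\chi$ of the profinite abelian group $T(k)_{0+}$. Then
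\[
h-n_0\le r_\alpha\le h\qquad\text{for all }\alpha\in\Phi.
\]
Choose $r>h$ such that $\chi$ factors through $(\BT_r^+)^F$.

\smallskip
\emph{Step 3: the moves.}
Put $J^\dagger=H^{3h/5}$. Suppose that $(K,J)$ is admissible with $J\subsetneq J^\dagger\subseteq K$, and choose a layer $A\subseteq J^\dagger$. If it is not null, then for $\alpha$ in its type
\[
\lev_{-\alpha}(K)=r_\alpha-\lev_\alpha(A)\le2h/5.
\]
So $J^\dagger\subseteq K'$, and $A$ is isotropic. Therefore moves lead from $(H,1)$ to an admissible pair $(K,J^\dagger)$.

By Lemma \ref{lm:pairing}(1), $\lev_\alpha(K)>h-n_0-(3h/5+1)\ge3h/10$ for all $\alpha\in\Phi$. So the root subgroups of $K$ commute modulo $J^\dagger$, and they are normalized by $C$. It follows that the product $K^\flat$ of $CJ^\dagger$ with those $K_\alpha$ whose orbit occurs is a graded subgroup. Passing to $(K^\flat,J^\dagger)$ is an extra move. Continue by moves to a terminal pair $(K^*,J^*)$. If the orbit of $\alpha$ does not occur, then
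\[
i_\alpha(J^*)+i_{-\alpha}(K^*)=i_\alpha(J^\dagger)+i_{-\alpha}(J^\dagger)\ge6h/5-2>h\ge e_\alpha .
\]
So \eqref{eq:subdim} for this pair exceeds $q^{\frac12\sum e_\alpha}$, and (3) fails. \qed

\subsection{Proof of Theorem \ref{thm:murphy}}

\emph{Step 1: equations for $S$.}
We claim that $S$ can be presented as follows. There are finite sets $I_2,I_3$, and the variables come in disjoint groups $x_a=(x_i)_{i\in I_a}$ for $a\in I_2$ and $x_b=(x_j)_{j\in I_b}$ for $b\in I_3$. For each pair $(a,b)$ there is one equation $f_{ab}(x_a,x_b)=0$, of degree at most one in $x_a$ and in $x_b$.

After adding variables, $S$ is cut out in an affine space with coordinates $z$ by equations $\lambda_e(z)\lambda'_e(z)=\lambda''_e(z)$, where the $\lambda$'s have degree at most one. Let $I_2$ consist of an element $a_0$, with $x_{a_0}=z$, and of elements $a_e$. Let $I_3$ consist of elements $b_e,b'_e$. Give each of $a_e,b_e,b'_e$ one variable. Impose
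\[
x_{b_e}=\lambda_e(z),\qquad x_{a_e}=x_{b_e},\qquad x_{a_e}=x_{b'_e},\qquad x_{b'_e}\lambda'_e(z)=\lambda''_e(z),
\]
and put $f_{ab}=0$ for all other pairs. This proves the claim.

\smallskip
\emph{Step 2: the group.}
Put $I_1=\bigsqcup_aI_a$, $I_4=\bigsqcup_bI_b$, $I=I_1\sqcup I_2\sqcup I_3\sqcup I_4$ and $N=1+\#I_2+\#I_3$. An \emph{inversion} of a total order on $I$ is a pair $(i,j)$ such that $j<i$ although $i$ lies in an earlier block than $j$. Choose total orders $<_t$, $t\in\BZ/N$, as follows. The order $<_0$ satisfies $I_1<I_3<I_2<I_4$. The others, one for each $a$ and one for each $b$, satisfy
\begin{gather*}
I_1\smallsetminus I_a<a<I_a<I_2\smallsetminus\{a\}<I_3<I_4,\\
I_1<I_2<I_3\smallsetminus\{b\}<I_b<b<I_4\smallsetminus I_b .
\end{gather*}
The sets of inversions are $I_2\times I_3$, $I_a\times\{a\}$ and $\{b\}\times I_b$. They are pairwise disjoint.

Let $G$ be the Weil restriction of $\mathrm{GL}_I$ from the unramified extension of $k$ of degree $N$. Then $G(\breve k)=\prod_t\mathrm{GL}_I(\breve k)$ and $F(g)_t=\sigma(g_{t+1})$, with $\sigma$ the entrywise Frobenius. Let $T$ be the diagonal torus, so that $F$ has order $N$ on $\Phi$. Let the $t$th factor of $U$ be upper unitriangular for $<_t$. Let $R\subseteq\mathrm{GL}_I(\obF)$ be the block upper unitriangular group for $I_1,\dots,I_4$. Choose $\bx$ so that $G(\breve k)_{\bx,0+}$ is the preimage of $R^N$ in $\mathrm{GL}_I(\CO)^N$.

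\smallskip
\emph{Step 3: the summand.}
The map $\BG_r^+\to R^N$ is surjective with connected kernel. The image of $\overline\BU{}_r^+\cap F\BU_r^+$ is $\prod_tV_t$, where $V_t$ consists of the matrices in $R$ whose off-diagonal entries are supported on the inversions of $<_t$. Here we use that $<_t$ and $<_{t+1}$ share no inversion. So the quotient of $Y_r$ by the $F$-fixed points of the kernel is the product of an affine space with
\[
Y_R=\{(g_t)\in R^N: g_t^{-1}\sigma(g_{t+1})\in V_t\text{ for all }t\}.
\]
It suffices to find the summand in $M^c(Y_R)$.

The product $V'=V_1\cdots V_{N-1}$ is direct. It is the commutative group of matrices $1+X-X'$, where $X$ has entries $x_i$ in the positions $(i,a)$ with $i\in I_a$, and $X'$ has entries $x_j$ in the positions $(b,j)$ with $j\in I_b$. Multiplying the elements $\sigma^t(g_t^{-1}\sigma(g_{t+1}))$ for $0\le t<N$ gives, with $g=g_0$,
\[
Y_R\cong\{(g,v,v')\in R\times V_0\times V': g^{-1}\sigma^N(g)=vv'\}.
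\]
Write $R=D\rtimes R'$, where $D$ is the vector group with entries in $(I_1\cup I_2)\times(I_3\cup I_4)$, and $R'$ has entries in $I_1\times I_2$ and $I_3\times I_4$. For $g=dg'$ the equation becomes
\[
g'^{-1}\sigma^N(g')=v',\qquad d^{-1}\sigma^N(d)=g'vg'^{-1}.
\]
The locus $g'\in V'$ is open and closed in $Y_R$. It is the pullback of the Lang torsor of $D$ along the map $V'\times V_0\to D$, $(g',v)\mapsto g'vg'^{-1}$.

Write $g'=1+X-X'$ and $v=1+W$ with $W=(w_{ab})$. Then $g'vg'^{-1}=1+(1+X)W(1+X')$, and its entries in $(I_1\cup I_2)\times(I_3\cup I_4)$ are
\[
w_{ab},\qquad x_iw_{ab},\qquad w_{ab}x_j,\qquad x_iw_{ab}x_j\qquad(i\in I_a,\ j\in I_b).
\]
So some $\BF_q$-rational linear form $\xi$ on $D$ pulls back to $\sum_{a,b}w_{ab}f_{ab}(x_a,x_b)$. The summand on which $D(\kappa)$ acts by $\psi_N\circ\xi$ is
\[
M\Big(V'\times V_0,\ \psi\Big(\sum_{a,b}w_{ab}f_{ab}\Big)\Big).
\]
By Lemma \ref{lm:linear} it is isomorphic to $M^c(S_\kappa)\otimes\sL^{\otimes\dim V_0}$. \qed

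\end{document}
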